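# Stability of the Gapped Phases of the Nonunitary Floquet Transverse-Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet transverse-field Ising model with complex couplings has several area-law steady phases, and simulations suggest that they survive the breaking of integrability. We prove this on a ring, at all complex couplings for which no quasiparticle mode is real. The perturbation may be any weak finite-range interaction, Hermitian or not, including a longitudinal field. Only the phase with zero modes alone needs a further condition, namely spin-flip symmetry or translation invariance. At most two eigenvalues of the Floquet operator dominate, with a gap independent of the system size, and all steady states obey an area law for the von Neumann entropy. In the ordered phase with $\pi$ modes, long-range order and period doubling survive without any symmetry, for a time exponential in the system size.

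## I. Introduction

A periodically driven interacting system usually heats up and loses all order. Postselected weak measurements can prevent this by steering the system toward a few dominant states. The basic example is the nonunitary Floquet transverse-field Ising model,

$$
U_F=e^{iJ\sum_jX_jX_{j+1}}\,e^{ih\sum_jZ_j},\qquad J=\alpha_J+i\beta_J,\quad h=\alpha_h+i\beta_h. \tag{1}
$$

Su, Clerk and Martin [1] found four area-law phases in the plane $\alpha_J=\alpha_h$. They labeled them $(\oslash)$, $(0)$, $(\pi)$ and $(0\pi)$ by the edge modes of the open chain. From simulations of short chains in a longitudinal field, they argued that the phases are stable when integrability is broken.

The free-fermion problem is by now well understood [2–5], and recent work has determined the entanglement of its gapless and aperiodic relatives [6–8]. For the interacting problem, the evidence comes from numerics and approximate theories [1,3,9]. The rigorous stability theorems known to us concern Hermitian Hamiltonians [10–12], or complex weights close to a classical limit [13,14]. Neither setting contains (1) at general couplings. There is no variational principle or positivity, and a longitudinal field is nonlocal in the fermions.

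In this work we prove stability at every gapped point $(J,h)\in\mathbb C^2$, without assuming strong measurements or $\alpha_J=\alpha_h$. We find the following:

- The Floquet operator keeps a size-independent gap below one or two dominant eigenvalues. The range of couplings is optimal, since at all other couplings the free model has no such gap.
- Every steady state obeys an area law. The steady space has a basis of states with exponentially decaying correlations, and the ordered phases keep long-range order.
- The $(\pi)$ phase is absolutely stable in the sense of Ref. [15]. Its period doubling survives perturbations that break every symmetry, including disordered ones.

The idea that a gapped model becomes nearly classical at large scales is taken from Yarotsky [11], and the use of a nonunitary change of basis goes back to Kennedy and Tasaki [12]. The contour estimates adapt the Pirogov–Sinai theory of Zahradník [16] and of Borgs and Imbrie [13]. The new ingredient is a strictly local change of frame that brings every gapped point of (1) within reach of these methods.

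In Sec. II we describe the model and state the theorem. In Sec. III we construct the change of frame. Sec. IV treats the spectrum and period doubling, and Sec. V treats entanglement and correlations. Sec. VI discusses what remains open. The contour expansion is carried out in the Appendix.

## II. Model

### A. The Jordan-Wigner transformation

We take $L$ spins on a ring and write $P=\prod_jZ_j$. Let $a_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $a_{2j}=Z_1\cdots Z_{j-1}Y_j$. In the sector $P=p$ we set $a_{m+2L}=-p\,a_m$. Then, for all $j$,

$$
Z_j=-ia_{2j-1}a_{2j},\qquad X_jX_{j+1}=-ia_{2j}a_{2j+1}. \tag{2}
$$

An even polynomial in the Majorana operators of a proper arc is therefore a spin operator on that arc, with the same expression in both sectors.

Put $c_j=(a_{2j-1}+ia_{2j})/2$ and $H_m=-i\sum_ja_{2j}a_{2j+2m-1}$. Each $H_m$ is a sum of commuting local terms, with $H_0=-\sum Z_j$ and $H_1=\sum X_jX_{j+1}$. A momentum pair $(k,-k)$ contributes to $H_m$ the block

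$$
2(-\tau^z\cos mk+\tau^y\sin mk) \tag{3}
$$

on the span of $|0\rangle$ and $c_k^\dagger c_{-k}^\dagger|0\rangle$, and zero on the singly occupied states. An unpaired mode $k\in\{0,\pi\}$ contributes $-(1-2\hat n_k)\cos mk$.

### B. The spectrum

The block of $U_F$ is $R(k)=e^{2iJ(-\tau^z\cos k+\tau^y\sin k)}e^{2ih\tau^z}$. It has determinant one and half-trace [4,5]

$$
x(k)=\cos2J\cos2h+\sin2J\sin2h\cos k .
$$

The mode $k$ is real when both eigenvalues have modulus one, that is, when $x(k)\in[-1,1]$. We call $(J,h)$ **gapped** if there is no real mode:

$$
\text{the segment from }\cos(2J-2h)\text{ to }\cos(2J+2h)\text{ misses }[-1,1]. \tag{4}
$$

The eigenvalues are then $\mu(k)^{\pm1}$, where $\mu$ is even and analytic and $|\mu|>1$.

The argument of $\mu$ changes by less than $\pi$ on $[0,\pi]$. Otherwise there would be momenta with $\mu(k_0)=e^{\rho_0+i\varphi}$ and $\mu(k_1)=-e^{\rho_1+i\varphi}$, where $\rho_0,\rho_1>0$. The segment would then contain

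$$
\frac{x(k_0)\sinh\rho_1+x(k_1)\sinh\rho_0}{\sinh\rho_0+\sinh\rho_1}
=\frac{\cos\varphi\,\sinh(\rho_1-\rho_0)}{\sinh\rho_0+\sinh\rho_1}\in[-1,1],
$$

contrary to (4).

### C. Phase diagram

Condition (4) implies $|\beta_J|\ne|\beta_h|$. The labels of Ref. [1] extend to the whole gapped region as follows.

- If $|\beta_h|>|\beta_J|$, the bulk is *paramagnetic*. The label is $(\oslash)$ for $\cos2\alpha_J>0$ and $(0\pi)$ for $\cos2\alpha_J<0$.
- If $|\beta_J|>|\beta_h|$, the bulk is *ordered*. The label is $(0)$ for $\cos2\alpha_h>0$ and $(\pi)$ for $\cos2\alpha_h<0$.

These cosines cannot vanish, since $\mu(\pi)/\mu(0)$ equals $e^{\pm4iJ}$ in the first case and $e^{\pm4ih}$ in the second. If $\beta_J>|\beta_h|$, the order is antiferromagnetic and we take $L$ even.

On the ring, $J\to J+\pi/2$ multiplies $U_F$ by a scalar, and $h\to h+\pi/2$ multiplies it by $i^LP$. Conjugation by $\prod_jX_j$ reverses $h$, and conjugation by $\prod_{j\,\rm odd}Z_j$ reverses $J$. It therefore suffices to treat two cases.

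1. *Paramagnet:* $\beta_h<-|\beta_J|$ and $|\alpha_J|<\pi/4$. We use the $Z$ basis and set $\hat n_j=(1-Z_j)/2$. There is one reference state $|+\rangle$, with all $Z_j=1$.
2. *Ordered:* $\beta_J<-|\beta_h|$ and $|\alpha_h|<\pi/4$, with $U_F$ replaced by $PU_F$ in the $(\pi)$ phase. We use the $X$ basis and set $\hat n_j=(1-X_jX_{j+1})/2$. There are two reference states $|\pm\rangle$, with all $X_j=\pm1$.

In the second case we build the fermions from $a_{m+1}$ instead of $a_m$. By (2), this exchanges $J$ with $h$ and reverses the two factors of $R(k)$. We write formulas for the first case, and they hold for the second after this exchange.

The empty state is now the dominant eigenvector at $k=0$ and $k=\pi$. By Sec. II B, one continuous branch of the logarithm satisfies both

$$
\log\mu(0)=2i(h-J),\qquad\log\mu(\pi)=2i(h+J). \tag{5}
$$

### D. Steady states of the perturbed model

We study

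$$
U=WU_F,\qquad W=\mathcal T\exp\int_0^1\sum_jV_j(u)\,du, \tag{6}
$$

where $V_j(u)$ is any operator on the sites $j,\dots,j+r-1$ with $\|V_j(u)\|\le\varepsilon$. This includes the kick $e^{iK\sum X_j}$. Through the interaction picture, it also includes weak finite-range terms added to either exponent in (1). We call $W$ *symmetric* if every $V_j$ commutes with $P$, and *uniform* if the $V_j$ are translates of one another.

Order the eigenvalues of $U$, with algebraic multiplicity, as $|\lambda_1|\ge|\lambda_2|\ge\cdots$.

**Theorem.** *Let $(J,h)$ be gapped and let $r\ge1$. There are $\varepsilon,c,C,L_0>0$ such that the following holds for all $L\ge L_0$ and all $W$ of the form (6). In the $(0)$ phase, assume that $W$ is symmetric or uniform.*

*There is $q\in\{1,2\}$ with the properties below. It equals $1$ in the paramagnetic phases. It equals $2$ in the $(\pi)$ phase, and in the $(0)$ phase with symmetric $W$.*

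**(i) Gap.** *We have $|\lambda_{q+1}|\le e^{-c}|\lambda_q|$. The spectral projector $E$ of the first $q$ eigenvalues satisfies*

$$
\|U^t(1-E)\|\le e^{CL-ct}|\lambda_q|^t\qquad(t\ge CL).
$$

**(ii) Area law.** *Every unit vector in the steady space $\mathcal S=\operatorname{ran}E$ has von Neumann entropy $S_A\le C$ for every interval $A$.*

**(iii) Correlations.** *The space $\mathcal S$ has a basis of unit vectors $\psi_s$, labeled by signs, with mutual overlap at most $Ce^{-cL}$. In each $\psi_s$, operators on intervals of length $\ell$ at distance $d$ satisfy*

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C_\ell\|O\|\|O'\|e^{-cd}.
$$

*In the ordered phases there are commuting, $P$-odd, Hermitian unitaries $O_j$, supported within distance $C$ of $j$ and independent of $W$, with $\|(O_j-s)\psi_s\|\le1/10$. Hence $\langle O_iO_j\rangle\ge0.9$ for all $i,j$ and all unit vectors in $\mathcal S$.*

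**(iv) Pairing.** *We have $\lambda_2/\lambda_1=\nu+O(e^{-cL})$, where $\nu=-1$ in the $(\pi)$ phase and $\nu=1$ in the $(0)$ phase with symmetric $W$. In the $(\pi)$ phase, for $0\le t\le e^{cL}$, the normalized state $U^t\psi_s$ is within $Ce^{-cL}$ of $\psi_{(-1)^ts}$, up to a phase.*

By (i), every initial state with $E\Psi_0\ne0$ is driven into $\mathcal S$.

Condition (4) is necessary. If there is a real mode and $W=1$, any fixed number of allowed momentum pairs near it have $|\mu|\to1$ as $L\to\infty$. Exchanging eigenvalues of equal parity within these pairs shows that $|\lambda_m/\lambda_1|\to1$ for every fixed $m$.

Some condition on $W$ is also necessary in the $(0)$ phase. Take $h=0$ and $\beta_J<0$, so that $U_F$ is diagonal in the $X$ basis. Apply $e^{KX_j}$ on the first quarter of the ring and $e^{-KX_j}$ on the third, with $K>0$. For large $L$, two domain walls can sit anywhere in the other two quarters, which gives order $L^2$ dominant eigenvalues. A uniform $e^{K\sum X_j}$ instead selects one aligned state, so $q=1$ does occur in this phase.

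## III. Reduction to a dilute circuit

### A. Dilute layers

Divide the ring into $M=\lfloor L/b\rfloor$ cells of $b$ spins, with one longer cell absorbing the remainder. An operator is an **$\eta$-dilute layer** if its matrix elements have the form

$$
T(\sigma',\sigma)=\sum_D\mathbb 1_D(\sigma',\sigma)\prod_I\kappa_I,\qquad\|\kappa_I\|_1\le\eta^{|I|}. \tag{7}
$$

Here $D$ runs over sets of cells and $I$ over the maximal arcs of $D$, which we call *defects*. The indicator $\mathbb 1_D$ requires each cell outside $D$ to carry the same reference configuration in $\sigma$ and $\sigma'$. It also requires adjacent such cells to have the same sign.

The kernel $\kappa_I$ depends on $\sigma_I$, $\sigma'_I$ and the signs of the cells next to $I$. The norm $\|\cdot\|_1$ sums absolute values over all these arguments. The adjoint of a dilute layer is dilute.

Write $\mathcal N=\sum_j\hat n_j$.

**Proposition 1.** *For every small $\eta>0$ there are an even $b$, an odd $n$, numbers $g>1$ and $\varepsilon>0$, and a translation-invariant finite-depth unitary circuit $Q$ commuting with $P$, with the following property. Put $\Theta=g^{\mathcal N}Q^\dagger$. For large $L$, a scalar multiple $T$ of $\Theta U^n\Theta^{-1}$ is an $\eta$-dilute layer, or $P$ times one in the $(\pi)$ phase. The same holds with $n+2$ in place of $n$. The operator $G=g^{-2\mathcal N}$ is also $\eta$-dilute.*

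*If $W$ is symmetric, so are the kernels. If $W$ is uniform, the kernels that avoid the long cell are invariant under translation by a cell.*

We prove this in the next two subsections.

### B. Change of frame

The dominant eigenvector of $R(k)$ is never $(0,1)^T$. At $k=0,\pi$ it is $(1,0)^T$. For $0<k<\pi$, the entry $R_{12}$ is a nonzero multiple of $\sin2J\sin k$, and if $\sin2J=0$ then $R$ is constant.

The dominant eigenvector is thus $(1,f(k))^T$ with $f$ odd and real-analytic. It is proportional to the first column of the unitary matrix

$$
Q_\infty(k)=\exp\left[\frac{\arctan|f|}{|f|}\begin{pmatrix}0&-\bar f\\ f&0\end{pmatrix}\right]=e^{i(p_1\tau^x+p_2\tau^y)},
$$

where $p_1,p_2$ are real, odd and real-analytic.

Choose $\zeta>0$ so that $p_1$, $p_2$ and $\log\mu$ are analytic for $|\operatorname{Im}k|\le2\zeta$, with $|\mu|>1$ there. We work in the Banach algebra of Fourier series with norm $\|w\|_\zeta=\sum_d|w_d|e^{\zeta|d|}$. Cauchy's estimate gives $\|\mu^{-n}\|_\zeta\to0$.

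The matrix $Q_\infty^{-1}RQ_\infty$ is upper triangular. If $B$ is its off-diagonal entry, then

$$
Q_\infty^{-1}R^nQ_\infty=\mu^n\begin{pmatrix}1&B_n\\0&\mu^{-2n}\end{pmatrix},\qquad
B_n=B\,\frac{1-\mu^{-2n}}{\mu-\mu^{-1}}. \tag{8}
$$

The norms $\|B_n\|_\zeta$ are bounded in $n$. Conjugation by $g^{\mathcal N}$ multiplies the upper right entry by $g^{-2}$ and the lower left entry by $g^2$.

We can approximate $Q_\infty$ by a circuit. First truncate the sine series of $p_1$ and $p_2$. By (3), $\tau^y\sin mk$ is the block of $(H_m-H_{-m})/4$, and conjugation by $e^{i\pi H_0/8}$ turns $\tau^y$ into $\pm\tau^x$. The Lie–Trotter formula holds in any Banach algebra. Thus $Q_\infty$ is a $\|\cdot\|_\zeta$-limit of blocks of finite products $Q$ of operators $e^{i\varphi H_m}$ with real $\varphi$. Each such product is a finite-depth unitary circuit.

Let $\tilde R$ be the block of $\Theta U_F^n\Theta^{-1}$, and define

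$$
w^0=1/\tilde R_{11},\qquad w^+=\tilde R_{21}/\tilde R_{11},\qquad w^-=\tilde R_{12}/\tilde R_{11}.
$$

Given $\delta\in(0,1/2)$, first choose $g$ with $g^{-2}<\delta$ and $g^{-2}\sup_n\|B_n\|_\zeta<\delta$. Next choose $n$ large and odd. Finally choose $Q$ close to $Q_\infty$. By (8), we obtain for both $n$ and $n+2$

$$
\|w^0\|_\zeta,\quad\|w^\pm\|_\zeta,\quad\|\tilde R_{11}\mu^{-n}-1\|_\zeta\ <\ \delta. \tag{9}
$$

### C. Expansion in local operators

All blocks obey $\tilde R(-k)=\tau^z\tilde R(k)\tau^z$, so $w^0$ is even and $w^\pm$ are odd. Factor $\tilde R$ into lower triangular, diagonal and upper triangular parts. In the sector $p$ this gives

$$
\Theta U_F^n\Theta^{-1}=C_p\;e^{\frac12\sum_kw^+(k)c_k^\dagger c_{-k}^\dagger}\prod_kw^0(k)^{\hat n_k}\;e^{\frac12\sum_kw^-(k)c_{-k}c_k}. \tag{10}
$$

Here $\log C_p=\frac12\sum_k[n\log\mu+\log(\tilde R_{11}\mu^{-n})]$. The unpaired modes are included with the correct sign by (5), since $\tilde R_{11}=\mu^n$ at $k=0,\pi$. Poisson summation gives $C_p=C_*[1+O(Le^{-\zeta L})]$, with $C_*$ independent of $p$. We divide by $C_*$ and set the error aside for now.

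In real space, (10) is a sum over sets of *lines*. A line joins the fermion sites $j$ and $j+d$. It creates a pair, moves a particle or annihilates a pair, with weight $|w_d^+|$, $|w_d^0|$ or $|w_d^-|$. Lines may wind around the ring, which accounts for the boundary condition.

Apart from its Fourier coefficients, the term of a set of lines is

$$
(\text{creation operators})\prod_j(1-\hat n_j)\,(\text{annihilation operators}).
$$

This is zero or a signed matrix unit in the occupation basis. It factors into even operators on the arcs covered by the lines, and projectors $1-\hat n_j$ elsewhere. By Sec. II A, these are local spin operators unless the lines cover the whole ring.

We now include the perturbation. Write

$$
\Theta U^n\Theta^{-1}=W'\,\Theta U_F^n\Theta^{-1}.
$$

Both $U_F$ and $\Theta$ are finite-depth circuits of invertible gates. Hence $W'$ is again a time-ordered exponential of local terms $V_j'$. They have bounded range and integrated norm at most $C'\varepsilon$, with $C'$ independent of $L$. In the $(\pi)$ phase we move the factor $P^n=P$ to the left of $W'$.

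Expand $W'=\sum_FW'_F$, where $W'_F$ collects the Dyson terms in which exactly the $V'_j$ with $j\in F$ occur. This operator factors over groups of terms with disjoint supports. Its maximum column sum is at most $(e^{C'\varepsilon}-1)^{|F|}$, so we give each $V'_j$ the weight $e^{C'\varepsilon}-1$.

Call the lines and the $V'_j$ *elements*. A set of elements determines the set $D$ of cells that it meets, and its term has the form (7). Its contribution to $\|\kappa_I\|_1$ is at most four times the product of the weights in $I$. The factor four allows for the signs of the reference states.

Put $\eta_0=\eta/(8e)$ and choose an even $b$ with $e^{-\zeta b}\le\eta_0^2$. Let $|\mathsf e|$ be the number of cells met by the element $\mathsf e$. A line meets at most $|d|/b+3$ cells, so

$$
\eta_0^{-|\mathsf e|}\le\eta_0^{-3}e^{\zeta|d|/2}.
$$

At most $2b+|d|+2$ lines of a given kind and displacement meet a given cell. By (9), we can choose $\delta$, and then $\varepsilon$, so small that

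$$
\sum_{\mathsf e\text{ meeting a given cell}}\operatorname{weight}(\mathsf e)\,\eta_0^{-|\mathsf e|}\le\tfrac12. \tag{11}
$$

The elements contributing to $\kappa_I$ must cover $I$. Therefore

$$
\|\kappa_I\|_1\le4\eta_0^{|I|}\prod_{\mathsf e\subset I}\left(1+\operatorname{weight}(\mathsf e)\,\eta_0^{-|\mathsf e|}\right)\le4(e\eta_0)^{|I|}\le\tfrac12\eta^{|I|}. \tag{12}
$$

This remains true if the right side of (11) is replaced by $1$.

The error in $C_p$ contributes an operator with $\|\cdot\|_1$ norm $O(Le^{-\zeta L}e^M)$. For large $L$ this is below $\eta^M/2$, so we add it to the kernel of the defect covering the whole ring.

The operator $G$ is the special case $w^\pm=0$, $w^0=g^{-2}$. The construction respects $P$ and translation by $b$. Since $b$ is even, it also accommodates the sublattice rotation of Sec. II C. This proves Proposition 1. ∎

### D. Products of layers

We will need traces and matrix elements of products of between $M$ and $12M$ dilute layers. Picture each layer as a row of $M$ plaquettes.

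In the $(\pi)$ phase we move all factors $P$ to the left. A run of $T=P\tilde T$ then alternates between $\tilde T$ and $P\tilde TP$. If the total number of such factors is odd, the final sign $s'$ in (14) below is reversed.

Apart from at most ten *exceptional* rows and columns, every product we use belongs to one of three classes:

- *Paramagnetic:* there is one reference state.
- *Balanced:* each layer is, kernel by kernel, the $P$-conjugate of the previous one. This covers the $(\pi)$ phase for any $W$, and the $(0)$ phase for symmetric $W$.
- *Uniform:* the kernels are translates of those of $T$ or $T^\dagger$.

The rows next to a change in the type of layer, and the column of the long cell, count as exceptional.

**Proposition 2.** *For every small $\theta>0$ there is $\eta\in(0,\theta)$ such that the following holds for large $M$. There are a nonempty set $\Sigma$ of signs and a number $\omega\in\{1,\sqrt\theta\}$, depending only on $T$ and the class. In the balanced class, $\Sigma=\{+,-\}$.*

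*Call a quantity* negligible *if it is $O(e^{-c\omega M})$, and* moderate *if its modulus is $\exp O(\sqrt\theta\,\omega M)$, with absolute constants.*

*Each product $\Pi$ has weights $\Phi_s(\chi)$, indexed by clusters $\chi$ occupying connected sets of $|\chi|\le M/4$ plaquettes. A weight depends only on the kernels in the bounding box of its cluster, and is complex conjugated under taking adjoints. For each plaquette $y$,*

$$
\sum_{\chi\ni y}|\Phi_s(\chi)|e^{10|\chi|}\le\theta. \tag{13}
$$

*Put $\mathcal Z_s=\exp\sum_\chi\Phi_s(\chi)$, summed on the cylinder for a matrix element and on the torus for a trace. For $s,s'\in\Sigma$, the ratio $\mathcal Z_s/\mathcal Z_{s'}$ is moderate, and*

$$
\langle s'|\Pi|s\rangle=\mathcal Z_s(\delta_{ss'}+\text{negligible}),\qquad
\operatorname{Tr}\Pi=\sum_{s\in\Sigma}\mathcal Z_s(1+\text{negligible}). \tag{14}
$$

The proof is in the Appendix. We set $q=|\Sigma|$ and name the signs so that $+\in\Sigma$.

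Only finitely many estimates are combined below. We fix $\theta$ so small that, in each of them, a negligible quantity times a moderate one is still negligible. This fixes $\eta$, and Proposition 1 then fixes $\varepsilon$. We write $\approx$ for equality up to a negligible error.

## IV. Spectrum and period doubling

### A. The gap

Let $N=2M$. Consider a product made of runs of $T$ and $T^\dagger$, each of even length at least $N$. No cluster meets both ends of a run. Thus $\log\mathcal Z_s$ is a bulk term $f_s$ per row of $T$, a term $\bar f_s$ per row of $T^\dagger$, and a correction for each boundary or junction. Here $f_s$ is averaged over two rows. By (13), each correction is $O(\theta M)$.

Rescale $T$ by $e^{-f_+}$ and put $\xi_s=e^{2N(f_s-f_+)}$, which is moderate. Let $\mathsf a_s,\mathsf b_s,\mathsf c_s,\mathsf d_s$ be the moderate factors associated with $T|s\rangle$, $\langle s|T$, $T^\dagger T$ and $TT^\dagger$, respectively. Equation (14) gives

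$$
\begin{aligned}
\langle s'|T^{2N}|s\rangle&\approx\delta_{ss'}\,\xi_s\mathsf a_s\mathsf b_s,\\
\langle s'|T^{\dagger N}T^N|s\rangle&\approx\delta_{ss'}|\xi_s||\mathsf a_s|^2\mathsf c_s,\\
\langle s'|T^NT^{\dagger N}|s\rangle&\approx\delta_{ss'}|\xi_s||\mathsf b_s|^2\mathsf d_s,\\
\langle s|T^NT^{\dagger2N}T^N|s\rangle&\approx|\xi_s|^2\mathsf a_s\mathsf b_s\mathsf c_s\mathsf d_s,\\
\operatorname{Tr}T^{\dagger2N}T^{2N}&\approx\textstyle\sum_s|\xi_s|^2\mathsf c_s\mathsf d_s .
\end{aligned}\tag{15}
$$

Define $u_s=T^N|s\rangle$ and $v_s^\dagger=(\mathsf a_s\mathsf b_s)^{-1}\langle s|T^N$, and collect them in matrices $u$ and $v$ with $q$ columns. Expanding the Hilbert–Schmidt norm with (15), we find

$$
\|T^{2N}-uv^\dagger\|_{\rm HS}^2\approx\operatorname{Re}\sum_s(1-2+1)|\xi_s|^2\mathsf c_s\mathsf d_s=0. \tag{16}
$$

Moreover, $u$ and $v$ have moderate norms, and $v^\dagger u\approx\operatorname{diag}(\xi_s)$.

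The resolvent of the finite-rank operator is

$$
(z-uv^\dagger)^{-1}=z^{-1}\left[1+u(z-v^\dagger u)^{-1}v^\dagger\right].
$$

Let $\varrho=e^{-c'\omega M}$ with a sufficiently small absolute $c'$. At distance at least $\varrho$ from $0$ and the $\xi_s$, this resolvent is bounded by $\varrho^{-2}$ times a moderate factor. By (16), the Neumann series for $(z-T^{2N})^{-1}$ converges there, with a negligible correction.

It follows that $T^{2N}$ has exactly $q$ eigenvalues near the $\xi_s$, and that all its other eigenvalues are negligible. The projector $E_T$ of the $q$ large eigenvalues is negligibly close to that of $uv^\dagger$. In particular,

$$
\hat u_s:=E_Tu_s\approx u_s,\qquad T^{2N}(1-E_T)\approx0. \tag{17}
$$

Hence $|\lambda_{q+1}/\lambda_q|^{4Mn}$ is negligible. Taking the $4Mn$-th root gives a gap independent of $L$.

For the bound on $U^t$, write $t=n(2Nj+\ell)+t'$, with $\ell$ even, $N\le\ell<3N$ and $0\le t'<2n$. By (14), $\operatorname{Tr}T^{\dagger\ell}T^\ell$ is at most moderate. The condition number of $\Theta$ and the norm of $(U/\lambda_q)^{t'}$ are at most $e^{CL}$. Each of the $j$ remaining factors is negligible by (17). This proves (i).

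We define $\psi_s$ by normalizing $\Theta^{-1}\hat u_s=Qg^{-\mathcal N}\hat u_s$. By (14), $\langle u_{s'}|G|u_s\rangle$ is moderate for $s=s'$ and negligible otherwise. Since $\|g^{-\mathcal N}\|\le1$, the $\psi_s$ are orthogonal up to a negligible error, and

$$
\psi_s\approx\frac{Qg^{-\mathcal N}u_s}{\|g^{-\mathcal N}u_s\|}. \tag{18}
$$

### B. Pairing of the dominant eigenvalues

In the balanced class, let $\mathsf t$ be the $2\times2$ matrix of $T$ in the basis $\hat u_\pm$. By (7), $\|T\|$ is at most moderate. Applying $\langle s'|T^N$ to $T\hat u_s$ therefore expresses $\mathsf t$ through the numbers $\langle s'|T^{2N+1}|s\rangle$, up to moderate diagonal factors and a negligible error.

In the $(\pi)$ phase this product contains an odd number of flips. By (14), $\mathsf t$ has negligible diagonal entries and moderate off-diagonal entries. In the $(0)$ phase with symmetric $W$, the off-diagonal entries are negligible, and the moderate diagonal entries are equal by symmetry. In both cases $(\lambda_2/\lambda_1)^n\approx\nu$.

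The same argument gives $(\lambda_2/\lambda_1)^{n+2}\approx\nu$. Since $n$ is odd, we conclude that $\lambda_2/\lambda_1\approx\nu$.

In the $(\pi)$ phase, the spectral projectors $E_1,E_2$ of $\mathsf t$ have moderate norms. Their difference is, up to a negligible error, antidiagonal with moderate entries. The operator $\Theta U\Theta^{-1}$ commutes with $T$, so on the steady space

$$
\Theta(U/\lambda_1)^t\Theta^{-1}=E_1+(\lambda_2/\lambda_1)^tE_2\approx E_1+(-1)^tE_2
$$

for $t\le e^{cL}$, with $c$ small. This proves (iv).

## V. Entanglement entropy and correlations

### A. Area law

Let $A$ be an interval, and call the cells containing its first and last spins the *cut cells*. Define $T_m$ by deleting from $T$ every defect that contains a cut cell and has more than $m$ cells. For $0\le m<M$, put

$$
\phi_m=(T_m)^m(T_0)^{N-m}|s\rangle .
$$

Under $T_0$ the cut cells stay in reference configurations, and the arcs between them evolve independently. Thus $(T_0)^{N-m}|s\rangle$ is a product across the boundary of $A$.

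In $T_m$, the two sides decouple once we fix the defects through the cut cells and the neighboring signs. These involve $O(m+1)$ cells, so $T_m$ has operator Schmidt rank at most $e^{C(m+1)}$. It follows that $Qg^{-\mathcal N}\phi_m$ has Schmidt rank at most $e^{C(m+1)^2}$.

Its fidelity with the state (18) is

$$
\mathcal F_m=\frac{\langle u_s|G|\phi_m\rangle\langle\phi_m|G|u_s\rangle}{\langle u_s|G|u_s\rangle\langle\phi_m|G|\phi_m\rangle}.
$$

Apply (14) to all four factors, treating the cut columns as exceptional. A cluster cancels from $\log\mathcal F_m$ unless its weight is changed by both the ket modification and the bra modification.

The bounding box of a remaining cluster contains the row of $G$ and meets a cut column. Its height or width exceeds $m$. Such a cluster has $|\chi|>m$ and lies within distance $|\chi|$ of one of two fixed plaquettes. By (13),

$$
1-\mathcal F_m\le C\theta\sum_{\ell>m}\ell^2e^{-10\ell}+\text{negligible}\le C\theta e^{-m}+\text{negligible}. \tag{19}
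$$

The constant $C$ in (19) is absolute.

A unit vector in $\mathcal S$ is a combination of the $\psi_s$ with bounded coefficients. By (19) and the Eckart–Young theorem, its Schmidt probabilities beyond rank $2e^{C(m+1)^2}$ sum to at most $C(e^{-m}+e^{-cL})$.

We finish as in Ref. [17]. Group the Schmidt probabilities between consecutive such ranks, with a last group ending at $2^L$. The group index has bounded mean, and hence bounded entropy. The average entropy within the groups is at most

$$
C\sum_{m<M}(m+1)^2(e^{-m}+e^{-cL})+CLe^{-cL},
$$

which is bounded. This proves (ii).

### B. Long-range order

In the ordered phases set $O_j=QX_jQ^\dagger$, and let the only cut cell be the one containing $j$. Since $N$ is even and $g^{-\mathcal N}$ is diagonal in the $X$ basis, $Qg^{-\mathcal N}\phi_0$ is an eigenvector of $O_j$ with eigenvalue $s$.

Equation (19) with $m=0$ then gives

$$
\|(O_j-s)\psi_s\|\le C\sqrt\theta+\text{negligible}\le\tfrac1{10}.
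$$

For a unit vector $\psi\in\mathcal S$, near-orthogonality of the basis gives $\|(O_i-O_j)\psi\|\le0.3$. Therefore

$$
\langle O_iO_j\rangle=1-\tfrac12\|(O_i-O_j)\psi\|^2\ge0.9 .
$$

In the antiferromagnetic case, undoing the sublattice rotation makes $O_j$ a staggered order parameter.

### C. Decay of correlations

Let $O$ and $O'$ have unit norm and be supported on intervals of length $\ell$, at a large distance $d$. Replace $G$ by

$$
G(z,z')=g^{-\mathcal N}Q^\dagger(1+zO)(1+z'O')Qg^{-\mathcal N}.
$$

This adds two elements of bounded range and weights $O(|z|)$ and $O(|z'|)$. By the slack in (11), the layer remains dilute for $|z|,|z'|\le z_0$, where $z_0>0$ is independent of $L$ and $d$.

Write $F(z,z')=\langle u_s|G(z,z')|u_s\rangle$. In the logarithm of

$$
\frac{F(z_0,z_0)F(0,0)}{F(z_0,0)F(0,z_0)},
$$

only clusters whose bounding boxes meet both insertions remain. By (13) and (14), this logarithm is $O(e^{-cd})$. On the other hand, in the state (18) the ratio equals

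$$
1+z_0^2\,\frac{\langle OO'\rangle-\langle O\rangle\langle O'\rangle}{\langle1+z_0O\rangle\langle1+z_0O'\rangle}.
$$

This proves (iii) and completes the proof of the Theorem. ∎

## VI. Discussion

We have shown that the bulk phases of the nonunitary Floquet Ising model are stable throughout the gapped region. The two ordered phases differ in an essential way. In the $(\pi)$ phase, the drive exchanges the two ordered states, so neither can acquire a larger growth rate. Time translation then provides the protection that spin-flip symmetry provides in the $(0)$ phase. Without that symmetry, a uniform field leaves the $(0)$ phase gapped, ordered and area-law entangled, but it can select a single steady state.

Several questions remain open. First, the theorem concerns a ring, where $(\oslash)$ and $(0\pi)$ differ only by a scalar. We have proved the stability of their common bulk, but not that of the edge modes of an open chain. Second, we give no numerical value for $\varepsilon$, which depends on $(J,h)$ and $r$. Third, our bound on the relaxation time is linear in $L$, with a further dependence on the overlap of the initial state with the dominant left eigenvectors. Finally, the effect of interactions on the logarithmic and volume-law regimes lies outside this method.

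## Appendix: Contour expansion

We prove Proposition 2, following the truncation scheme of Refs. [13,16]. All constants $C$ here are absolute, $\eta$ is small in terms of $\theta$, and $M$ is large.

### 1. Contours

Insert (7) in every row. The plaquettes form a lattice $\Lambda$, which is a torus for a trace and a cylinder for a matrix element. We border the cylinder by rows carrying the signs $s$ and $s'$.

A plaquette is *bad* if it belongs to a defect. Every other plaquette carries a sign, and good plaquettes sharing an edge have the same sign. A *contour* $\gamma$ is a component of the bad set, connected through edges or corners, together with the signs of the plaquettes touching it.

Summing over spins gives each configuration the weight $\prod_\gamma\rho(\gamma)$, where $|\rho(\gamma)|\le\eta^{|\gamma|}$. At most $C^\ell$ contours of size $\ell$ contain a given plaquette.

Let $\operatorname{diam}\gamma$ be the longer side of the bounding box. A contour is *small* if $\operatorname{diam}\gamma\le M/4$. Every other contour is *large* and has $|\gamma|>M/4$.

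A small contour has an exterior and a set of interior components $\mathcal C$. The plaquettes touching it from any one of these regions are connected through edges, so they have a common sign [18]. The sign of the contour is that of its exterior. Let $\mathcal C^\circ$ be $\mathcal C$ without the plaquettes touching the contour.

Let $\Xi_s(\Omega)$ be the sum over configurations of small contours in $\Omega$ with outer sign $s$. We use it only for regions that contain the interiors of these contours. Resumming interiors, from the outermost contours inward, turns $\Xi_s(\Omega)$ into a gas of mutually non-touching contours of sign $s$. Their activities are

$$
z_s(\gamma)=\rho(\gamma)\prod_{\mathcal C\text{ of sign }-s}\frac{\Xi_{-s}(\mathcal C^\circ)}{\Xi_s(\mathcal C^\circ)},
$$

provided the denominators are nonzero.

Call $\gamma$ *stable* if this activity is defined and $|z_s(\gamma)|\le\eta^{|\gamma|/2}$. For any $\Omega$, let $\Xi'_s(\Omega)$ be the partition function of the gas of stable contours in $\Omega$. For small $\eta$,

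$$
\sum_{\text{stable }\gamma\text{ touching }y}|z_s(\gamma)|e^{(10+\theta)|\gamma|}\le\theta
$$

for every plaquette $y$. Under this condition, the Kotecký–Preiss theorem [19] states that $\Xi'_s(\Omega)\ne0$ and

$$
\log\Xi'_s(\Omega)=\sum_{\chi\subset\Omega}\Phi_s(\chi),
$$

with the bound (13). The sum is over connected families of contours, and each weight depends only on their activities. This gives the locality asserted in Proposition 2. Clusters with $|\chi|>M/4$ contribute at most $\theta e^{-M}$ in total.

In the paramagnetic class, $z_+=\rho$ and all small contours are stable. Steps 2 and 3 are then unnecessary.

### 2. Comparison of the two signs

Let $\partial\Omega$ consist of the plaquettes of $\Omega$ that are exceptional or touch its complement. Then $|\partial\Lambda|\le CM$. For a small contour, $\sum_{\mathcal C}|\partial\mathcal C^\circ|\le C|\gamma|$, because each exceptional row or column meets its interior in at most $\operatorname{diam}\gamma$ plaquettes.

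After naming the signs suitably, there is $\Delta\in[0,2\theta]$, depending only on $T$ and the class, such that

$$
\left|\log\left|\frac{\Xi'_+(\Omega)}{\Xi'_-(\Omega)}\right|-\Delta|\Omega|\right|\le C_0\theta|\partial\Omega|. \tag{A1}
$$

In the balanced class we take $\Delta=0$. Flipping all signs and translating by one row preserves activities and stability away from the exceptional rows. It pairs off all clusters except some that meet $\partial\Omega$, and (13) bounds these.

In the uniform class, extend the kernels of $T$ homogeneously to the plane and define

$$
e_s=\operatorname{Re}\sum_{\chi\ni y,\ |\chi|\le M/4}\frac{\Phi_s(\chi)}{|\chi|}.
$$

This number is the same for $T^\dagger$. The difference between $\log|\Xi'_s(\Omega)|$ and $e_s|\Omega|$ comes from clusters meeting $\partial\Omega$ and from clusters with $|\chi|>M/4$. Thus (A1) holds with $\Delta=e_+-e_-\ge0$.

### 3. Stability of contours

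Call a small contour of sign $-$ *unfavorable* if $\Delta\operatorname{diam}\gamma>1$. We prove two statements together, by induction on the diameter:

**(a)** Every small contour that is not unfavorable is stable.

**(b)** For both signs, $|\Xi_s(\Omega)|\le|\Xi'_+(\Omega)|e^{C_0\theta|\partial\Omega|}$.

For (a), first let $\gamma$ have sign $+$. By induction, $\Xi_+=\Xi'_+$ on its interiors and (b) holds there. Hence $|z_+(\gamma)|\le(\eta e^{C\theta})^{|\gamma|}$.

If $\gamma$ has sign $-$ and $\Delta\operatorname{diam}\gamma\le1$, all contours inside it are stable. Its interior has area at most $|\gamma|\operatorname{diam}\gamma$. Thus (A1) gives $|z_-(\gamma)|\le(\eta e^{1+C\theta})^{|\gamma|}$. In both cases $\gamma$ is stable.

For $s=+$, statement (b) follows from (a). For $s=-$ and $\Delta=0$, it follows from (a) and (A1).

Now let $s=-$ and $\Delta>0$. Sum first over the family $\Gamma$ of outermost contours that are unfavorable. The *cover* of a contour consists of the contour, its interior and the plaquettes touching it. Let $\Omega_\Gamma$ be $\Omega$ with these covers removed.

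The sum over $\Omega_\Gamma$ is a gas of contours that are not unfavorable, and these are stable. Its logarithm differs from $\log\Xi'_-(\Omega_\Gamma)$ only through clusters of size greater than $1/\Delta$. The difference is at most

$$
\theta e^{-10/\Delta}|\Omega_\Gamma|\le\tfrac12\Delta|\Omega_\Gamma|.
$$

Use (A1) on $\Omega_\Gamma$ and the inductive bound (b) on the interiors. By (13), joining the resulting factors $\Xi'_+$ into $\Xi'_+(\Omega)$ costs at most $e^{C\theta|\gamma|}$ per contour. Since $|\partial\Omega_\Gamma|\le|\partial\Omega|+C\sum_\Gamma|\gamma|$, we obtain

$$
|\Xi_-(\Omega)|\le|\Xi'_+(\Omega)|e^{C_0\theta|\partial\Omega|}\sum_\Gamma e^{-\Delta|\Omega_\Gamma|/2}\prod_{\gamma\in\Gamma}\eta^{3|\gamma|/4}. \tag{A2}
$$

We claim that

$$
\sum_\Gamma e^{-\Delta|\Omega_\Gamma|/4}\prod_{\gamma\in\Gamma}\eta^{|\gamma|/2}\le1. \tag{A3}
$$

To see this, scan $\Omega$ in a fixed order. The first plaquette not yet accounted for either belongs to $\Omega_\Gamma$ or lies in the cover of a new contour of $\Gamma$. The total weight of these alternatives is at most

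$$
e^{-\Delta/4}+\sum_{\ell>1/\Delta}C\ell^2(C\sqrt\eta)^\ell\le e^{-\Delta/4}+e^{-10/\Delta}\le1.
$$

Different families give different completed sequences of choices, which proves (A3). Equations (A2) and (A3) give (b) and close the induction.

### 4. Large contours and the trace

Fix a nonempty family of large contours. No small contour can surround one of them. The remaining sum is therefore a product of factors $\Xi_s(\mathcal C^\circ)$ over the components of their complement.

Apply (b) and join the factors $\Xi'_+$ as above. All configurations containing a large contour then contribute at most

$$
|\Xi'_+(\Lambda)|\,e^{C\theta M}\left[\exp\left(12M^2(C\eta)^{M/4}\right)-1\right]\le e^{-2M}|\Xi'_+(\Lambda)|.
$$

Without large contours, the trace is $\sum_s\Xi_s(\Lambda)$ and the matrix element is $\delta_{ss'}\Xi_s(\Lambda)$. In the paramagnetic class this proves (14), with $\Sigma=\{+\}$ and $\omega=1$. Two cases remain.

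Suppose $\Delta M\le\sqrt\theta$, which includes the balanced class. Then no small contour is unfavorable, so $\Xi_\pm=\Xi'_\pm$. By (A1), their ratio has modulus $\exp O(\sqrt\theta M)$. Proposition 2 holds with $\Sigma=\{+,-\}$ and $\omega=1$.

Suppose instead that $\Delta M>\sqrt\theta$. Use (A2) and (A3) with $\Omega=\Lambda$. Each term has a spare factor $e^{-\Delta|\Lambda_\Gamma|/4}\prod_\gamma\eta^{|\gamma|/4}$.

If $|\Lambda_\Gamma|\ge|\Lambda|/2$, this factor is at most $e^{-\sqrt\theta M/8}$, since $|\Lambda|\ge M^2$. Otherwise the covers occupy at least half of $\Lambda$. Each cover has area at most $3M|\gamma|$, so $\sum_\Gamma|\gamma|\ge M/6$ and the factor is at most $e^{-M}$. Hence

$$
|\Xi_-(\Lambda)|\le e^{C\theta M-\sqrt\theta M/8}\,|\Xi_+(\Lambda)|.
$$

Proposition 2 then holds with $\Sigma=\{+\}$ and $\omega=\sqrt\theta$. ∎
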